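# A sharp quantitative representation theorem for archimedean quadratic modules on ∗-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimprič represented a ∗-ring with an archimedean quadratic module as a dense ring of bounded, equivariant, uniformly continuous fields over all its irreducible representations on a sufficiently large Hilbert space. We replace this density theorem by a distance estimate, valid for every field over every family of representations. The distance from a self-adjoint field to the ring is at most 5/2 times its oscillation, and 5/2 is optimal. The main step is a quantitative form of Glimm's Stone–Weierstrass theorem, with optimal constants 5/2, 2, 3/2 and 1 for arbitrary, nuclear, simple, and simple nuclear subalgebras. We also answer Cimprič's two questions on density and compactness.

## 1. Introduction

Throughout, $R$ is a unital ∗-ring containing $\mathbb Q$, and $M$ is an archimedean quadratic module on $R$. Thus $M$ is a set of symmetric elements with $1\in M$, $-1\notin M$, $M+M\subseteq M$ and $rMr^*\subseteq M$ for $r\in R$, and
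$$n_M(r)=\inf\{\lambda\in\mathbb Q_{>0}:\lambda^2-rr^*\in M\}$$
is finite for every $r$. The Hausdorff completion $R_M$ of $(R,n_M)$ is a real C\*-algebra [4]. A ∗-homomorphism $\pi:R\to\mathcal B(H)$, with $H$ a complex Hilbert space, is *$M$-positive* if $\pi(M)\ge0$. It then satisfies $\|\pi(r)\|\le n_M(r)$.

### Known results

Let $\operatorname{Irr}(H)$ be the set of nonzero $M$-positive ∗-homomorphisms $\pi:R\to\mathcal B(H)$ that are irreducible on $H_\pi=\pi(1)H$. Fix a conjugation $\Theta$ on $H$. Let $\mathcal A(H)$ be the set of bounded maps $\gamma:\operatorname{Irr}(H)\to\mathcal B(H)$ that are

- *equivariant*: $\gamma(u^*\pi u)=u^*\gamma(\pi)u$ for partial isometries $u$ with $uu^*\ge\pi(1)$;
- *real*: $\gamma(\Theta\pi\Theta)=\Theta\gamma(\pi)\Theta$;
- *uniformly continuous*, from pointwise weak operator convergence to weak operator convergence.

In [4] the conjugate of $\pi$ is written $r\mapsto\pi(r)^*$. That map reverses products, so we use $\Theta\pi\Theta$ instead.

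Let $\alpha_i$ and $\alpha_c$ be the suprema of the dimensions of the irreducible and of the cyclic $M$-positive representations. Generalizing Jacobi's theorem, Cimprič [4, Theorems 13 and 16] proved the following about the evaluation map $\Phi:R\to\mathcal A(H)$. It is isometric and detects positivity if $\dim H\ge\alpha_i$. It has dense range if $\dim H\ge\alpha_c$. He asked whether density holds for $\alpha_i\le\dim H<\alpha_c$, and whether $\operatorname{Irr}(H)$ is compact.

His proof rests on Fujimoto's theorem for complex C\*-algebras [6]. The closest other results are these.

- Glimm [7] proved that a unital C\*-subalgebra of $C$ separating the weak\* closure of the pure states equals $C$.
- Brown [2], improving Shultz [14], proved that an element of the atomic part of $A^{**}$ that is uniformly continuous on the pure states of a unital C\*-algebra $A$ comes from $A$.
- Takesaki–Bichteler duality recovers a C\*-algebra from fields over *all* its representations. Yuhjtman [15] removed the boundedness hypothesis from it.

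These results are qualitative. Machado [12] gave a distance formula for algebras of continuous functions; see [9] for applications to tensor products. For a unital C\*-algebra $A\subseteq\mathcal B(H)$ and $T\in\mathcal B(H)$, Hadwin [8] found projections $P_\lambda$ asymptotically commuting with $A$ such that $\operatorname{dist}(T,A)\le29\lim\|[P_\lambda,T]\|$. For a *single* representation of a complex C\*-algebra, this gives the upper estimate of Theorem A(1) below with constant $29/2$.

### New results

Let $X$ be any nonempty family of unital $M$-positive representations $\pi:R\to\mathcal B(H_\pi)$, with $H_\pi\ne0$. A *field* is any family $\gamma=(\gamma_\pi)_{\pi\in X}$ with $\gamma_\pi\in\mathcal B(H_\pi)$. Put $\Phi(r)=(\pi(r))_\pi$ and
$$\operatorname{dist}(\gamma,\Phi(R))=\inf_{r\in R}\ \sup_{\pi\in X}\|\gamma_\pi-\pi(r)\|\in[0,\infty].$$

An *evaluation* is a map $\gamma\mapsto\langle\gamma_\pi\xi,\xi\rangle$, with $\pi\in X$ and $\xi\in H_\pi$ a unit vector, or the complex conjugate of such a map. Define
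$$\operatorname{osc}(\gamma)=\inf_{F,\delta}\ \sup\big\{|e(\gamma)-e'(\gamma)|:\ |e(\Phi(r))-e'(\Phi(r))|<\delta\text{ for all }r\in F\big\}.$$
Here $F\subseteq R$ is finite, $\delta>0$, and $e,e'$ are evaluations.

**Theorem A.** *Let $X$ be any family as above.*

1. *Every self-adjoint field $\gamma$ satisfies*
$$\tfrac12\operatorname{osc}(\gamma)\le\operatorname{dist}(\gamma,\Phi(R))\le\tfrac52\operatorname{osc}(\gamma).$$
*Arbitrary fields satisfy this with $5$ in place of $5/2$. In particular, the uniform closure of $\Phi(R)$ is exactly the set of fields of oscillation zero.*
2. *The constant $5/2$ is optimal, even when $X$ consists of one representative of each equivalence class of irreducible $M$-positive representations.*
3. *Suppose $\sup_{\pi\in X}\|\pi(r)\|=n_M(r)$ for all $r$. Then $\Phi$ identifies $R_M$ with the fields of oscillation zero. For symmetric $r$, we have $\Phi(r)\ge0$ if and only if $r+\varepsilon\in M$ for all rational $\varepsilon>0$.*

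No irreducibility, dimension bound, equivariance or boundedness is assumed.

Theorem A follows from a result about inclusions $A\subseteq C$ of complex C\*-algebras with a common unit. Let $V$ be the weak\* closure of the set of pure states of $C$. For $x=x^*\in C$ put
$$o_A(x)=\max\{|\varphi(x)-\psi(x)|:\varphi,\psi\in V,\ \varphi|_A=\psi|_A\}.$$

**Theorem B.** *We have $\frac12o_A(x)\le\operatorname{dist}(x,A)\le\kappa\,o_A(x)$, with $\kappa$ as follows. Each of the four constants is optimal for its class.*

| $A$ | arbitrary | nuclear | simple | simple and nuclear |
|---|---|---|---|---|
| $\kappa$ | $5/2$ | $2$ | $3/2$ | $1$ |

Glimm's theorem is the case in which $o_A$ vanishes identically. The zero-oscillation cases of Theorems A and B are close to the theorems of Glimm and Brown. The main novelty lies in the estimates and their optimal constants, which to our knowledge are new.

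Finally, we settle Cimprič's questions in every dimension.

**Theorem C.** *Suppose $\operatorname{Irr}(H)\neq\emptyset$.*

1. *If $H$ is infinite-dimensional, then $\Phi(R)$ is dense in $\mathcal A(H)$, whatever $\alpha_i$ and $\alpha_c$ are, and $\operatorname{Irr}(H)$ is not compact.*
2. *If $H$ is finite-dimensional, then $\Phi(R)$ is dense in $\mathcal A(H)$ if and only if $\operatorname{Irr}(H)$ is compact.*
3. *There is a pair $(R,M)$ with $\alpha_i=2$ for which density fails whenever $2\le\dim H<\infty$.*

## 2. Preliminaries

In Sections 2–4, fix $A\subseteq C$ and $x=x^*\in C$, and put $d=o_A(x)$. Write $S(D)$ for the state space of $D$ and $\mathcal K(L)$ for the compact operators on $L$. We use four standard facts.

**(F1)** Every state of $C$ is the barycenter of a Radon probability measure on $V$, by Krein–Milman. If a family of unital representations of $C$ is jointly faithful, then the weak\* closure of the set of their vector states contains $V$ [5, 3.4.1].

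**(F2)** For a unital inclusion $B\subseteq D$ and $y=y^*\in D$,
$$\operatorname{dist}(y,B)=\tfrac12\max\{g(y)-h(y):g,h\in S(D),\ g|_B=h|_B\}.$$
Indeed, by Hahn–Banach the distance is attained by a hermitian functional of norm at most one that annihilates $B$. Its two Jordan parts have equal norms, since it annihilates $1$. This formula gives the lower bound in Theorem B. It does not give the upper bound, because $V$ need not be convex.

**(F3)** (Glimm's lemma [5, 11.2.1].) A state of $\mathcal B(L)$ vanishing on $\mathcal K(L)$ is a weak\* limit of vector states. Testing on rank-one projections shows that the corresponding unit vectors tend weakly to zero.

**(F4)** For each $\varepsilon>0$ there are a finite $F\subseteq A$ and $\delta>0$ such that, for $\varphi,\psi\in V$,
$$\max_{a\in F}|\varphi(a)-\psi(a)|<\delta\quad\Longrightarrow\quad|\varphi(x)-\psi(x)|<d+\varepsilon.$$
This follows from compactness of $V\times V$.

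We also use three standard properties of nuclearity [1, 3]. It passes to quotients. Every separable subset of a nuclear algebra lies in a separable nuclear subalgebra. The identity of a unital nuclear algebra is a pointwise norm limit of compositions of unital completely positive maps through matrix algebras.

Call a unital representation of $C$ *admissible* if all its vector states belong to $V$.

The GNS representation of any $\varphi\in V$ is admissible. Indeed, if pure states $\varphi_i$ converge to $\varphi$ and $\varphi(c^*c)>0$, then the pure states $\varphi_i(c^*\cdot c)/\varphi_i(c^*c)$ converge to $\varphi(c^*\cdot c)/\varphi(c^*c)$. States of the latter form are dense among the vector states.

A Hilbert space ultraproduct of admissible representations is admissible, because its vector states are ultralimits of vector states of the factors.

## 3. Approximation at one primitive ideal

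For a primitive ideal $P$ of $A$, put $V_P=\{\varphi\in V:\varphi(P)=0\}$.

**Lemma 1.** *There are a unital C\*-algebra $D$, a unital ∗-homomorphism $\theta:A\to D$ with kernel $P$, and $y=y^*\in D$ such that*

(a) $\operatorname{dist}(y,\theta(A))\le d/2$;

(b) *$|\varphi(x)-g(y)|\le d$ whenever $\varphi\in V_P$, $g\in S(D)$ and $g\circ\theta=\varphi|_A$.*

*Proof.* Say that a unital representation $\sigma$ of $A$ on $L$ *occurs* if there are an admissible representation $\rho$ of $C$ and an isometry $w:L\to H_\rho$ with $\rho(a)w=w\sigma(a)$ for all $a\in A$. In that case $\Psi(c)=w^*\rho(c)w$ is a unital positive map extending $\sigma$, and
$$g\circ\Psi\in V\quad\text{for every weak* limit } g \text{ of vector states of }\mathcal B(L).\tag{1}$$
Suppose $L$ is infinite-dimensional, and let $q:\mathcal B(L)\to\mathcal B(L)/\mathcal K(L)$ be the quotient map. By (F3) and (1), every state of the quotient pulls back under $q\Psi$ to an element of $V$. Hence (F2) gives
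$$\operatorname{dist}(q\Psi(x),q\sigma(A))\le d/2.\tag{2}$$

Choose an irreducible representation $\pi$ of $A$ on a space $H$, with kernel $P$. It occurs: extend one of its vector states to a pure state of $C$ and take the GNS representation.

*Case 1: some multiple $\sigma$ of $\pi$ with $\sigma(A)\cap\mathcal K(L)=0$ occurs.* Take $D=\mathcal B(L)/\mathcal K(L)$, $\theta=q\sigma$ and $y=q\Psi(x)$. Then (a) is (2). In the situation of (b), the state $g\circ q\Psi$ belongs to $V$ and agrees with $\varphi$ on $A$. This proves (b).

*Case 2: no such multiple occurs.* Then $\pi(A)$ contains a nonzero compact operator, so it contains $\mathcal K(H)$ by irreducibility. Also, $\pi\otimes1$ on $H\otimes\ell^2$ does not occur.

There is a largest integer $m$ such that $\pi\otimes1$ on $H\otimes\mathbb C^m$ occurs. Otherwise, choose admissible $\rho_n$ and intertwining isometries $w_n:H\otimes\mathbb C^n\to H_{\rho_n}$ for all $n$. The map $\xi\mapsto(w_n\xi)_n$, defined on $\bigcup_kH\otimes\mathbb C^k$, extends to an intertwining isometry from $H\otimes\ell^2$ into a free ultraproduct of the $\rho_n$. This is a contradiction.

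Take $w$ and $\Psi$ for this largest multiple. For $u\in U(m)$, replacing $w$ by $w(1\otimes u)$ shows that
$$\Psi_u(c)=(1\otimes u)^*\Psi(c)(1\otimes u)$$
also extends $\pi\otimes1$ and satisfies (1). Take $D=\mathcal B(H)$ and $\theta=\pi$, and define $y$ by
$$y\otimes1=\int_{U(m)}\Psi_u(x)\,du.$$

If $H$ is finite-dimensional, then $y\in\pi(A)$ and (a) holds. Otherwise, for $\varepsilon>0$, (2) gives $a\in A$ and a compact $k$ with
$$\|\Psi(x)-\pi(a)\otimes1-k\|<d/2+\varepsilon.$$
Averaging over $U(m)$ gives $\|y-\pi(a)-k_0\|<d/2+\varepsilon$ with $k_0\in\mathcal K(H)\subseteq\pi(A)$. This proves (a).

Now let $\varphi$ and $g$ be as in (b). The GNS representation of $\varphi|_A$ occurs, because the GNS representation of $\varphi$ is admissible. It factors through $\pi(A)$. The summand on which $\mathcal K(H)$ acts nondegenerately is a multiple of $\pi$, and its multiplicity is at most $m$ by maximality. The component of the cyclic vector in this summand therefore gives $\zeta\in H\otimes\mathbb C^m$ with
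$$g(b)=\langle(b\otimes1)\zeta,\zeta\rangle\qquad(b\in\mathcal K(H)).$$
So the decomposition of $g$ into normal and singular parts is
$$g(b)=\langle(b\otimes1)\zeta,\zeta\rangle+\lambda h(b)\qquad(b\in\mathcal B(H)).$$
Here $\lambda=1-\|\zeta\|^2$ and $h$ is a state vanishing on $\mathcal K(H)$. If $\lambda=0$, omit the terms involving $\lambda$.

By (F3), choose a weakly null net of unit vectors $\eta_i\in H$ whose vector states converge to $h$. Put $\zeta_i=\zeta+\sqrt\lambda\,\eta_i\otimes e_1$. Then $\|\zeta_i\|\to1$ and $\langle(b\otimes1)\zeta_i,\zeta_i\rangle\to g(b)$ for all $b\in\mathcal B(H)$. Passing to a subnet, we obtain a weak\* limit $\tilde g$ of vector states of $\mathcal B(H\otimes\mathbb C^m)$ with $\tilde g(b\otimes1)=g(b)$.

By (1), each $\tilde g\circ\Psi_u$ belongs to $V$, and it agrees with $\varphi$ on $A$. Hence $|\varphi(x)-\tilde g(\Psi_u(x))|\le d$. Integrating over $u$ proves (b). ∎

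Put $\kappa_0=1$ if $A$ is nuclear, and $\kappa_0=3/2$ otherwise.

**Lemma 2.** *For each primitive ideal $P$ and each $\varepsilon>0$ there is $a=a^*\in A$ with $|\varphi(x-a)|<\kappa_0d+\varepsilon$ for all $\varphi\in V_P$.*

*Proof.* Take $D,\theta,y$ from Lemma 1. Each $\varphi\in V_P$ induces a state $\dot\varphi$ of $\theta(A)$.

In general, choose $a=a^*$ with $\|y-\theta(a)\|<d/2+\varepsilon$. Extending $\dot\varphi$ to a state $g$ of $D$ gives
$$|\varphi(x-a)|\le|\varphi(x)-g(y)|+|g(y-\theta(a))|<3d/2+\varepsilon.$$

Now let $A$ be nuclear. By Lemma 1(b) and compactness of $V_P\times S(D)$, there are a finite $F\subseteq A$ and $\delta>0$ such that, for $\varphi\in V_P$ and $g\in S(D)$,
$$\max_{b\in F}|\varphi(b)-g(\theta(b))|<\delta\quad\Longrightarrow\quad|\varphi(x)-g(y)|<d+\varepsilon.$$
Approximately factor the identity of the nuclear algebra $\theta(A)$ through a matrix algebra, and extend the first map to $D$ by Arveson's extension theorem. This gives a unital completely positive $\Lambda:D\to\theta(A)$ with $\|\Lambda\theta(b)-\theta(b)\|<\delta$ for $b\in F$. Choose $a=a^*$ with $\theta(a)=\Lambda(y)$. The implication above applies to $g=\dot\varphi\circ\Lambda$, and $g(y)=\varphi(a)$. ∎

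If $A$ is simple, then $P=0$ and $V_P=V$, so $\|x-a\|\le\kappa_0d+\varepsilon$. This proves the two upper bounds for simple algebras in Theorem B.

## 4. Gluing the local approximations

We now prove
$$\operatorname{dist}(x,A)\le(\kappa_0+1)d,\tag{3}$$
which gives the other two upper bounds.

We may assume that $A$ is separable. Indeed, take $F$ from (F4), and a separable C\*-subalgebra $A_0\subseteq A$ containing $F\cup\{1\}$, nuclear if $A$ is nuclear. Then $o_{A_0}(x)\le d+\varepsilon$ and $\operatorname{dist}(x,A)\le\operatorname{dist}(x,A_0)$. So (3) for all such $A_0$ implies (3) for $A$.

Fix $\varepsilon>0$ and put $\beta=\kappa_0d+\varepsilon$. Regard $A^{**}$ as a subalgebra of $C^{**}$, and extend states and representations of $C$ normally. For a closed ideal $I$ of $A$, let $z_I$ be its central support projection in $A^{**}$.

**Lemma 3.** *For every closed ideal $I\ne A$ there are a closed ideal $J\supsetneq I$ and $a=a^*\in A$ such that $|\varphi(x-a)|<\beta$ for all $\varphi\in V$ with $\varphi(z_J-z_I)=1$.*

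*Proof.* The set $Z$ of primitive ideals containing $I$ is a nonempty Baire space, and the functions $N_b(Q)=\|b+Q\|$, for $b\in A$, are lower semicontinuous on it [5, §§3.3–3.4]. The discontinuities of $N_b$ lie in the union of the boundaries of the closed sets $\{N_b\le t\}$, $t\in\mathbb Q$, so they form a meagre set. Since $A$ is separable and $|N_b-N_{b'}|\le\|b-b'\|$, there is $P\in Z$ at which every $N_b$ is continuous. (This is Dixmier's argument for separated points [5, 3.9.4].)

Take $a$ from Lemma 2 for this $P$, and suppose that no $J$ works with this $a$. For each open neighborhood $O$ of $P$ in $Z$, let $J_O\supsetneq I$ be the ideal with $\operatorname{Prim}(J_O/I)=O$. Choose $\varphi_O\in V$ with
$$\varphi_O(z_{J_O}-z_I)=1,\qquad|\varphi_O(x-a)|\ge\beta.$$
Let $(e_k)$ be an approximate unit of $J_O$. Since $\varphi_O$ vanishes on $I$, for $b\in A$ we have
$$|\varphi_O(b)|=\lim_k|\varphi_O(e_kb)|\le\sup_k\|e_kb+I\|\le\sup_{Q\in O}N_b(Q).$$
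For $b\in P$, the right side tends to zero as $O$ shrinks. A cluster point $\varphi$ of the net $(\varphi_O)$ therefore lies in $V_P$ and satisfies $|\varphi(x-a)|\ge\beta$. This contradicts the choice of $a$. ∎

Start with $I_0=0$ and apply Lemma 3 by transfinite recursion, taking closures of unions at limit ordinals. Since $A$ is separable, this strictly increasing chain reaches $A$ at a countable ordinal. Enumerate the projections $z_{I_{\alpha+1}}-z_{I_\alpha}$. We obtain finitely or countably many orthogonal central projections $z_n\in A^{**}$ with sum $1$, and self-adjoint $a_n\in A$, such that
$$\|\rho(z_n(x-a_n)z_n)\|\le\beta\quad\text{for every admissible }\rho.\tag{4}$$
To see (4), apply Lemma 3 to the vector states given by unit vectors in the range of $\rho(z_n)$.

Let $\mathcal W$ be the real vector space of self-adjoint $v\in C^{**}$ with the following property. The function $\varphi\mapsto\varphi(v)$ is Borel on $V$, and $\omega(v)=\int\varphi(v)\,d\mu(\varphi)$ whenever $\mu$ is a Radon probability measure on $V$ with barycenter $\omega$.

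The space $\mathcal W$ contains the self-adjoint part of $C$. By dominated convergence, it is closed under weak\* limits of bounded sequences. By (F1) and admissibility of the GNS representations of elements of $V$,
$$\|v\|=\sup_{\varphi\in V}|\varphi(v)|=\sup_{\rho\text{ admissible}}\|\rho(v)\|\qquad(v\in\mathcal W).\tag{5}$$

For $a=a^*\in A$, we have $z_Ia=\lim_ke_kae_k$ in the weak\* topology, where $(e_k)$ is a sequential approximate unit of $I$. Hence $z_na_n\in\mathcal W$. By (4) and (5), $\|z_na_n\|\le\|x\|+\beta$. Consequently
$$b=\sum_nz_na_n$$
defines an element of $A^{**}\cap\mathcal W$.

Let $\rho$ be admissible. If $u$ is a unitary commuting with $\rho(A)$, then unit vectors $\xi$ and $u\xi$ give states in $V$ that agree on $A$. Hence $\|\rho(x)-u^*\rho(x)u\|\le d$. Averaging over $u=\sum_n\pm\rho(z_n)$, with independent uniform signs, gives
$$\Big\|\rho(x)-\sum_n\rho(z_nxz_n)\Big\|\le d.$$
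Together with (4), this gives $\|\rho(x-b)\|\le d+\beta$. By (5), $\|x-b\|\le d+\beta$.

Every functional in $C^*$ that annihilates $A$ also annihilates $b\in A^{**}$. By Hahn–Banach, $\operatorname{dist}(x,A)\le d+\beta$. Letting $\varepsilon\to0$ proves (3). ∎

## 5. The constants in Theorem B are optimal

Fix $s,t\in\{0,1\}$. We construct examples in which $\operatorname{dist}(x,A)/o_A(x)$ approaches $1+s+t/2$. The algebra $A$ will be simple if $s=0$ and nuclear if $t=0$. Let $n\ge3$ and $\eta=n^{-1/2}$. We use the inequality $\|p+q\|\le1+\|pq\|$ for projections.

### The building block

We choose a simple unital C\*-algebra $B\subseteq\mathcal B(L)$, a tracial state $\tau$ on $B$, an operator $T\in\mathcal B(L)$, and projections $p_1,\dots,p_n,q_1,\dots,q_n\in B$ with
$$\sum_ip_i=\sum_jq_j=1,\qquad\tau(p_i)=\tau(q_j)=1/n.$$

*For $t=0$*, take $L=\mathbb C^n$, $B=M_n$ and $T=0$. Let $p_i$ and $q_j$ be the rank-one projections of the standard basis and of the Fourier basis. Then $\|p_iq_j\|=\eta$, so
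$$p_i+q_j\le1+\eta.\tag{6}$$

*For $t=1$*, take $\Gamma=G_1*G_2$ with $G_1\cong G_2\cong\mathbb Z/n$. Let $L=\ell^2(\Gamma)$ and $B=C_r^*(\Gamma)$, with its canonical trace. This algebra is simple [13]. Let $p_i$ and $q_j$ be the minimal projections of $C^*(G_1)$ and $C^*(G_2)$. Let $T$ be the projection onto the span of the reduced words beginning with a letter of $G_1\setminus\{1\}$.

On each subspace $\ell^2(G_1g)$, the operator $p_i$ is a rank-one projection with diagonal entries $1/n$. Exactly one word of $G_1g$ does not begin in $G_1\setminus\{1\}$. Hence $\|p_i(1-T)\|=\eta$. At most one word of each coset $G_2g$ begins in $G_1\setminus\{1\}$, so likewise $\|q_jT\|\le\eta$.

Thus, for $t=1$, and trivially also for $t=0$,
$$tp_i-\eta\le T\le t(1-q_j)+\eta.\tag{7}$$
The case $t=1$ uses the usual paradoxical decomposition of a free product. Its use here was suggested by Kavruk's link between Riesz interpolation and weak expectations [11].

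### The inclusion

Let $m=n^s$ and $\Omega=\{1,\dots,m\}^{2n}$. Assign to the $2n$ coordinate directions the operators $p_1,\dots,p_n,-q_1,\dots,-q_n$.

A *line* $\ell$ consists of a direction together with an $m$-point subset of $\Omega$ obtained by fixing all the other coordinates. Write $h_\ell$ for the operator assigned to its direction. Distinct lines share at most one point, and the lines in each direction partition $\Omega$.

Put
$$A=\bigoplus_{v\in\Omega}B,\qquad C=\bigoplus_\ell\mathcal B(\mathbb C^\ell\otimes L).$$
Embed $A$ in $C$ by letting $(a_v)$ act as $\operatorname{diag}(a_v)_{v\in\ell}$ in the summand $\ell$. If $s=0$, then $A=B$ is simple. If $t=0$, then $A$ is finite-dimensional.

Let $E$ be the projection onto the constant vectors of $\mathbb C^\ell$. Define $x=x^*\in C$ by
$$x_\ell=1\otimes T+(1+sE)\otimes h_\ell.$$

### The oscillation is at most $1+2\eta+2/n$

Let $\varphi,\psi\in V$ agree on $A$. As $C$ is a finite direct sum, each of them is supported on one summand, say $\ell$ and $\ell'$.

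Suppose $\ell=\ell'$. Subtracting $1\otimes 2h_\ell$, which comes from $A$, turns $x_\ell$ into
$$1\otimes T-(1-sE)\otimes h_\ell.$$
If $t=0$, its spectrum lies in $[-1,0]$ or in $[0,1]$. If $t=1$, then by (7) its spectrum lies in $[-\eta,1]$ when $h_\ell=p_i$, and in $[0,1+\eta]$ when $h_\ell=-q_j$. So $|\varphi(x)-\psi(x)|\le1+\eta$.

Suppose $\ell\ne\ell'$. The two states induce the same probability measure on $\Omega$, so both are concentrated at the common point of the two lines. At that point they give states $\varphi',\psi'$ of $\mathcal B(L)$ with the same restriction $\omega$ to $B$. The diagonal entries of $E$ equal $1/m$, and $s/m\le1/n$. Hence
$$|\varphi(x)-\psi(x)|\le|\varphi'(T)-\psi'(T)|+|\omega(h_\ell)-\omega(h_{\ell'})|+2/n.$$
Put $\lambda=\max_i\omega(p_i)$ and $\mu=\max_j\omega(q_j)$. The second term is at most $\lambda+\mu$.

If $t=0$, the first term vanishes, and $\lambda+\mu\le1+\eta$ by (6). If $t=1$, then (7) puts both $\varphi'(T)$ and $\psi'(T)$ in $[\lambda-\eta,\,1-\mu+\eta]$, so the first term is at most $1-\lambda-\mu+2\eta$. In all cases,
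$$o_A(x)\le1+2\eta+2/n.\tag{8}$$

### The distance is at least $1+s+t/2-\eta$

Let $a=(a_v)\in A$ be self-adjoint, and put $\Delta=\|x-a\|$. Compress the summand $\ell$ to the range of $E\otimes1$, and average over all lines in one direction. With $\bar a=|\Omega|^{-1}\sum_va_v\in B$, this gives
$$\|T+(1+s)p_i-\bar a\|\le\Delta,\qquad\|T-(1+s)q_j-\bar a\|\le\Delta$$
for all $i,j$. By (7), the following inequalities hold in $B$:
$$(1+s+t)p_i-\eta-\Delta\ \le\ \bar a\ \le\ t-(1+s+t)q_j+\eta+\Delta.$$
Apply the positive functional $\tau(p_i\,\cdot)$ to the left inequality and sum over $i$. Apply $\tau(q_j\,\cdot)$ to the right inequality and sum over $j$. We obtain
$$1+s+t-\eta-\Delta\le\tau(\bar a)\le-1-s+\eta+\Delta.$$
Hence $\Delta\ge1+s+t/2-\eta$. Combining this with (8) and letting $n\to\infty$ completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

**(1)** For $r\in R$ and evaluations $e,e'$,
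$$|e(\gamma)-e'(\gamma)|\le2\sup_\pi\|\gamma_\pi-\pi(r)\|+|e(\Phi(r))-e'(\Phi(r))|.$$
This gives the lower bound.

For the upper bound, assume $\operatorname{osc}(\gamma)<\infty$. Choose $F,\delta$ for which the supremum in its definition is finite. The tuples $(e(\Phi(r)))_{r\in F}$ form a bounded subset of $\mathbb C^F$. So there are finitely many evaluations such that every evaluation is $\delta$-close on $F$ to one of them. Hence $\sup_e|e(\gamma)|<\infty$. The norm of an operator is at most twice its numerical radius, so $\gamma$ is bounded.

Let $\overline{H}_\pi$ be the conjugate Hilbert space, and form the C\*-algebra of bounded families
$$C=\prod_{\pi\in X}\big(\mathcal B(H_\pi)\oplus\mathcal B(\overline H_\pi)\big).$$
The map $\gamma\mapsto\tilde\gamma=(\gamma_\pi,\overline{\gamma_\pi})_\pi$ is a real-linear isometric ∗-homomorphism from the bounded fields into $C$. Its range is fixed by the conjugate-linear isometry $\iota:(S_\pi,\overline{T_\pi})_\pi\mapsto(T_\pi,\overline{S_\pi})_\pi$.

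Let $A$ be the closed complex span of $\widetilde{\Phi(R)}$. It is a unital C\*-subalgebra of $C$. The real-linear contraction $\frac12(\mathrm{id}+\iota)$ fixes $\tilde\gamma$. Since $\mathbb Q\subseteq R$, it maps $A$ into the closure of $\widetilde{\Phi(R)}$. Therefore
$$\operatorname{dist}(\gamma,\Phi(R))=\operatorname{dist}(\tilde\gamma,A).$$

The evaluations are exactly the maps $\gamma\mapsto\varphi(\tilde\gamma)$, where $\varphi$ is a vector state of $C$ on some $H_\pi$ or $\overline H_\pi$. By (F1), every element of $V$ is a limit of such states. So any $\varphi,\psi\in V$ that agree on $A$ satisfy
$$|\varphi(\tilde\gamma)-\psi(\tilde\gamma)|\le\operatorname{osc}(\gamma).$$
If $\gamma$ is self-adjoint, apply Theorem B to $\tilde\gamma$. In general, apply it to the real and imaginary parts of $\tilde\gamma$.

**(2)** Take $A\subseteq C$ and $x$ from Section 5, with $s=t=1$. Let $R$ be the C\*-algebra of norm convergent sequences $r=(r_k)$ in $C$ whose limit $r_\infty$ lies in $A$. Let $M$ be its positive cone.

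An irreducible $M$-positive representation of the ring $R$ is contractive, hence real-linear, and it sends $i1$ to $\pm i$. It is therefore complex-linear or the conjugate of a complex-linear one. The complex-linear ones are of two kinds. We choose one representative of each class and define $\gamma$ as follows.

- For $r\mapsto\rho(r_k)$, with $k<\infty$ and $\rho$ irreducible on $C$, the value of $\gamma$ is $\rho(x)$.
- For $r\mapsto\sigma(r_\infty)$, with $\sigma$ irreducible on $A$, choose an irreducible representation $\rho$ of $C$ and an isometry $w$ intertwining $\sigma$ with $\rho|_A$. The value of $\gamma$ is $w^*\rho(x)w$.

On the conjugate representations, take the conjugate operators.

Up to complex conjugation, every evaluation satisfies $e(\Phi(r))=\varphi(r_k)$ and $e(\gamma)=\varphi(x)$, for some $k\le\infty$ and some pure state $\varphi$ of $C$. The element $i1\in R$ distinguishes conjugated from unconjugated evaluations. Taking $F$ to consist of $i1$ and suitable constant sequences from $A$, we get $\operatorname{osc}(\gamma)\le o_A(x)$ from (F4). On the other hand, for every $r\in R$,
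$$\|\gamma-\Phi(r)\|\ge\lim_k\|x-r_k\|=\|x-r_\infty\|\ge\operatorname{dist}(x,A).$$
Section 5 now shows that $5/2$ is optimal.

**(3)** The first assertion follows from (1), since $\Phi$ is isometric. For positivity we follow [4]. Let $r$ be symmetric with $\Phi(r)\ge0$, and choose a rational $\lambda>\|\Phi(r)\|$. Then $n_M(\lambda-r)\le\lambda$, so $(\lambda+\varepsilon)^2-(\lambda-r)^2\in M$ for all rational $\varepsilon>0$. Hence
$$r+\varepsilon=\frac{(r+\varepsilon)^2+(\lambda+\varepsilon)^2-(\lambda-r)^2}{2(\lambda+\varepsilon)}\in M.$$
The converse follows from $M$-positivity. ∎

## 7. Proof of Theorem C

Let $\gamma\in\mathcal A(H)$. Equivariance with $u=\pi(1)$ shows that $\gamma(\pi)$ is supported on $H_\pi$. Thus $\gamma$ is a field over $X=\operatorname{Irr}(H)$. By reality, the conjugate of the evaluation at $(\pi,\zeta)$ agrees on $\gamma$ and on $\Phi(R)$ with the evaluation at $(\Theta\pi\Theta,\Theta\zeta)$. So we need only consider unconjugated evaluations. By Theorem A, density follows once every such $\gamma$ has oscillation zero.

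**(1)** Fix a unit vector $\xi\in H$ and $\varepsilon>0$. By uniform continuity, there are a finite $F\subseteq R$, a finite-dimensional subspace $N\ni\xi$, and $\delta>0$ such that, for $\pi',\rho'\in\operatorname{Irr}(H)$,
$$\max_{r\in F}\|(\pi'(r)-\rho'(r))|_N\|<\delta\quad\Longrightarrow\quad|\langle(\gamma(\pi')-\gamma(\rho'))\xi,\xi\rangle|<\varepsilon.\tag{9}$$
We use only (9), so uniform continuity for pointwise *strong* convergence on $\operatorname{Irr}(H)$ would already suffice.

Fix a copy of $\mathbb C^F$ in $N^\perp$, with orthonormal basis $(f_r)_{r\in F}$. Let $e$ be the evaluation at $(\pi,\zeta)$. Define $S:\mathbb C^F\to H_\pi\ominus\mathbb C\zeta$ by
$$Sf_r=\pi(r)\zeta-e(\Phi(r))\zeta.$$
The entries of $S^*S$ are $e(\Phi(r^*r'))-\overline{e(\Phi(r))}\,e(\Phi(r'))$, for $r,r'\in F$.

We have $\dim H_\pi\le\dim H=\dim(N^\perp\ominus\mathbb C^F)$. So there is an isometry $w:H_\pi\to\mathbb C\xi\oplus N^\perp$ with $w\zeta=\xi$ and $wS=(S^*S)^{1/2}$. The representation $\pi'=w\pi w^*\in\operatorname{Irr}(H)$ vanishes on $N\ominus\mathbb C\xi$. By construction and equivariance,
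$$\pi'(r)\xi=e(\Phi(r))\xi+(S^*S)^{1/2}f_r\quad(r\in F),\qquad\langle\gamma(\pi')\xi,\xi\rangle=e(\gamma).$$

The square root is uniformly continuous on bounded sets of positive matrices. Hence, if two evaluations are sufficiently close on $F\cup F^*F$, their associated representations satisfy the hypothesis of (9). So $\operatorname{osc}(\gamma)\le\varepsilon$, and density follows.

For noncompactness, take $\pi\in\operatorname{Irr}(H)$ and isometries $w_0,w_1,\ldots:H_\pi\to H$ with orthogonal ranges. For $k\ge1$ put $u_k=(w_0+w_k)/\sqrt2$. Then $u_k\pi u_k^*$ converges pointwise weakly to $\frac12w_0\pi w_0^*$, which is not multiplicative. So this sequence has no cluster point in $\operatorname{Irr}(H)$.

**(2)** Suppose that $\operatorname{Irr}(H)$ is compact and $\operatorname{osc}(\gamma)>0$. The pairs $(\pi,\zeta)$, with $\zeta\in H_\pi$ a unit vector, form a compact space on which $\langle\gamma(\pi)\zeta,\zeta\rangle$ is continuous. Passing to convergent subnets, we find two pairs whose evaluations agree on $\Phi(R)$ but differ at $\gamma$. Both vectors are cyclic, so the two pairs are unitarily equivalent by uniqueness of the GNS construction. This contradicts equivariance. Thus compactness implies density.

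Conversely, suppose that $\operatorname{Irr}(H)$ is not compact. Since $\dim H<\infty$, the set of all $M$-positive ∗-homomorphisms $R\to\mathcal B(H)$ is compact, and $\operatorname{rank}\pi(1)$ is locally constant on it. So some net $(\pi_i)$ in $\operatorname{Irr}(H)$, of constant rank $k$, converges to a reducible $\pi$ of rank $k$. Define
$$\gamma(\rho)=\begin{cases}\rho(1)&\text{if }\operatorname{rank}\rho(1)=k,\\0&\text{otherwise.}\end{cases}$$
This map is bounded, equivariant and real. It is uniformly continuous because projections of different ranks are at distance $1$.

Suppose $\|\gamma-\Phi(r)\|<1/2$ for some $r\in R$. Passing to the limit along $(\pi_i)$ gives $\|\pi(1)-\pi(r)\|<1/2$. An irreducible summand $\sigma$ of $\pi$ has rank less than $k$. It therefore satisfies both $\|\sigma(1)-\sigma(r)\|<1/2$ and $\|\sigma(r)\|<1/2$, which is impossible. So $\Phi(R)$ is not dense.

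**(3)** Let $R=\mathbb Q[\mathbb Z/2*\mathbb Z/2]$, and let $M$ be the set of sums of hermitian squares, which is archimedean [4]. The irreducible representations have dimension $1$ or $2$, so $\alpha_i=2$. Send the two generators to the reflections in two real lines of $\mathbb C^2$ meeting at angle $\vartheta$. This representation is irreducible for $0<\vartheta<\pi/2$, and it converges to a reducible one as $\vartheta\to0$. Hence $\operatorname{Irr}(H)$ is not compact when $2\le\dim H<\infty$, and (2) applies. ∎

Theorem C contains Cimprič's density theorem. For infinite-dimensional $H$ this is part (1). If $\alpha_c\le\dim H<\infty$, there are only finitely many irreducible classes, because finite sums of inequivalent irreducible representations are cyclic. Then $\operatorname{Irr}(H)$ is a finite union of compact unitary orbits, and part (2) applies. With the isometry statement of [4], we thus recover its noncommutative form of Jacobi's theorem [10].

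## References

1. B. Blackadar, *Operator Algebras*, Springer, 2006.
2. L. G. Brown, Complements to various Stone–Weierstrass theorems for C\*-algebras and a theorem of Shultz, *Comm. Math. Phys.* 143 (1992), 405–413.
3. N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
4. J. Cimprič, A representation theorem for archimedean quadratic modules on ∗-rings, *Canad. Math. Bull.* 52 (2009), 39–52. Theorem numbers refer to the arXiv version.
5. J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
6. I. Fujimoto, A Gelfand–Naimark theorem for C\*-algebras, *Pacific J. Math.* 184 (1998), 95–119.
7. J. Glimm, A Stone–Weierstrass theorem for C\*-algebras, *Ann. of Math.* 72 (1960), 216–244.
8. D. Hadwin, Approximately hyperreflexive algebras, *J. Operator Theory* 28 (1992), 51–64.
9. D. Hadwin and J. Shen, Approximate double commutants and distance formulas, arXiv:1210.5285.
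10. T. Jacobi, A representation theorem for certain partially ordered commutative rings, *Math. Z.* 237 (2001), 259–273.
11. A. S. Kavruk, The weak expectation property and Riesz interpolation, arXiv:1201.5414.
12. S. Machado, On Bishop's generalization of the Weierstrass–Stone theorem, *Indag. Math.* 39 (1977), 218–224.
13. W. Paschke and N. Salinas, C\*-algebras associated with free products of groups, *Pacific J. Math.* 82 (1979), 211–221.
14. F. W. Shultz, Pure states as a dual object for C\*-algebras, *Comm. Math. Phys.* 82 (1982), 497–509.
15. S. A. Yuhjtman, The quasi-state space of a C\*-algebra is a topological quotient of the representation space, arXiv:1304.4260.
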